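# A short proof of the theorem on $2d$ half-spaces containing the unit ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov recently solved a problem of Zong: the intersection of $2d$ half-spaces containing the unit ball of $\mathbb R^d$ contains a point of norm at least $\sqrt d$, and only the cube is extremal. We give a short elementary proof, including the equality case. It computes the variance of one random vector in two ways. The same computation gives the bound $d/\sqrt{m-d}$ for $m$ half-spaces, which is attained exactly when $m-d$ divides $d$. It also proves the Bezdek–Litvak conjecture that the vertex index of the Euclidean ball is $2d^{3/2}$.

## 1. Introduction

Let $B$ be the Euclidean unit ball of $\mathbb R^d$, let $|\cdot|$ be the Euclidean norm, and write $[m]=\{1,\dots,m\}$.

**Theorem 1** (Ivanov [7, Theorem 1.1]). *Let $P$ be the intersection of $2d$ closed half-spaces containing $B$. Then $P$ contains a point of norm at least $\sqrt d$. If $\max_{x\in P}|x|=\sqrt d$, then $P$ is an orthogonal image of $[-1,1]^d$.*

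### Previous work

The problem was posed by Zong [3, Problem 4]. The case $d=3$ is due to L. Fejes Tóth [5], and the case $d=4$ to Dalla, Larman, Mani-Levitska and Zong [3].

To my knowledge, the only earlier proof in all dimensions is Ivanov's [7]. It triangulates the boundary of the polar polytope and uses an angle-sum identity to reduce the theorem to an inequality between the Gaussian measures of a simplicial cone and of its projected facets. That inequality is reduced to a quadratic estimate for the Gaussian centroid of the cone. The estimate is proved using Sampford's convexity theorem for the inverse Mills ratio, Prékopa's theorem, and an endpoint analysis.

For $m>d$ half-spaces with bounded intersection $P$, and $R=\max_{x\in P}|x|$, the same paper gives
$$
R^2\ge d+\frac\pi4(2d-m)\qquad\text{and}\qquad R\ge\sqrt m\,\ln\frac m{m-d}.\tag{1}
$$
The least possible $R$ is classical for $m=d+1$. For $m=d+2$ it was found by Böröczky and Wintsche [2], in the language of spherical coverings.

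### What is new

The main contribution is the proof of Theorem 1 in Section 2. That section is self-contained. It uses only a triangulation, the additivity of variance, the lack of memory of the exponential distribution, and the Cauchy–Schwarz and triangle inequalities. The proof works unchanged for any number of half-spaces and gives the bound in the next theorem.

**Theorem 2.** *Let $P$ be the intersection of $m>d$ closed half-spaces containing $B$, and put $k=m-d$. Then $P$ contains a point of norm at least $d/\sqrt k$. Moreover, $\max_{x\in P}|x|=d/\sqrt k$ if and only if $k$ divides $d$ and $P$ is an orthogonal product of $k$ regular simplices of dimension $d/k$, each with centre $0$ and inradius $1$.*

This improves the second bound in (1) for all $m>d$, and the first for $d<m<2d$. For $m$ slightly larger than $2d$, the first bound in (1) is better. We neither use nor reprove the Gaussian inequalities of [7].

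Rescaling the vectors in the proof gives a further result.

**Theorem 3.** *If a convex polytope $K$ with vertices $b_1,\dots,b_m$ contains $B$, then*
$$\sum_{i=1}^m|b_i|\ge 2d^{3/2}.$$
*Equality holds if and only if $K$ is an orthogonal image of $\operatorname{conv}\{\pm\sqrt d\,e_1,\dots,\pm\sqrt d\,e_d\}$.*

The infimum of $\sum|b_i|$ over such polytopes is called the *vertex index* of $B$. Bezdek and Litvak conjectured that it equals $2d^{3/2}$ [1, Conjecture B] and proved this for $d=2,3$. For lower bounds of order $d^{3/2}$ with smaller constants, see [1, 6]. The conjecture is listed as open in [7]. As observed there, it implies by Cauchy–Schwarz that $\sum|b_i|^2\ge2d^2$ for any $2d$ vectors whose convex hull contains $B$. So Theorem 3 also settles [7, Conjecture 4.1].

### Credit for the ideas

The triangulation in Step 1 below is standard, and it is also the first step in [7]. Conditioning on the optimal basis of a random linear program and then using lack of memory is an idea of Dyer, Frieze and McDiarmid [4], who built on work of Karp [8]. They used it to bound an expected optimal value. Here it is applied to a variance.

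## 2. Proof of Theorem 1

We use two elementary facts. Write $t^+=\max(t,0)$.

**(V)** If $Y_i$ are independent real random variables with finite variances and $a_i$ are fixed vectors, then
$$\mathbb E\Big|\sum_i Y_ia_i\Big|^2=\Big|\sum_i(\mathbb EY_i)\,a_i\Big|^2+\sum_i\operatorname{Var}(Y_i)\,|a_i|^2 .$$

**(L)** Let $X$ be standard exponential, that is, with density $e^{-x}$ on $[0,\infty)$. It has mean $1$ and variance $1$. For every real $t$, the variable $X+t$ conditioned on $X+t\ge0$ has the law of $X+t^+$. In particular, it has mean $1+t^+$ and variance $1$.

For $t\ge0$ the condition in (L) is void, and for $t<0$ the statement is the lack of memory.

We allow any number $m>d$ of half-spaces. Since they contain $B$, we can write
$$P=\{x:\langle a_i,x\rangle\le1\text{ for all }i\in[m]\},\qquad 0<|a_i|\le1 .$$
If $P$ is unbounded, there is nothing to prove. So assume that it is bounded, and let $R=\max_{x\in P}|x|$.

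### Step 1. Cones

The origin is interior to $K=\operatorname{conv}\{a_1,\dots,a_m\}$. Otherwise some $u\neq0$ would satisfy $\langle a_i,u\rangle\le0$ for all $i$, and $P$ would contain a ray.

Triangulate each facet of $K$ without adding vertices. Write each resulting $(d-1)$-simplex as $\operatorname{conv}\{a_i:i\in I\}$ for one $d$-element set $I\subset[m]$, and let $\mathcal T$ be the family of these sets. Since $0$ is interior to $K$, we have:

**(C)** For each $I\in\mathcal T$, the vectors $(a_i)_{i\in I}$ form a basis. The cones $C_I=\{\sum_{i\in I}y_ia_i:y_i\ge0\}$ cover $\mathbb R^d$ and have disjoint interiors.

The simplex indexed by $I$ lies in a supporting hyperplane $\{y:\langle y,v_I\rangle=1\}$ of $K$. Thus $\langle a_j,v_I\rangle\le1$ for all $j$, that is, $v_I\in P$. Hence
$$|v_I|\le R,\qquad \langle a_i,v_I\rangle=1\quad(i\in I).\tag{2}$$

### Step 2. One variance, computed twice

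This step uses nothing about the vectors $a_i$ except (C). Let $X_1,\dots,X_m$ be independent standard exponential variables, and put
$$Z=\sum_{i=1}^m(X_i-1)\,a_i .$$
By (V), $\mathbb E|Z|^2=\sum_{i=1}^m|a_i|^2$.

Let $A_I$ be the event $Z\in C_I$, and let $p_I$ be its probability. The $a_i$ span $\mathbb R^d$, so $Z$ has a density. By (C), almost surely exactly one $A_I$ occurs.

Fix $I\in\mathcal T$. For $j\notin I$ write $a_j=-\sum_{i\in I}c_{ij}a_i$. Then
$$Z=\sum_{i\in I}(X_i+t_i)\,a_i,\qquad\text{where}\quad t_i=-1+\sum_{j\notin I}c_{ij}(1-X_j).\tag{3}$$
We suppress the dependence of $c_{ij}$ and $t_i$ on $I$.

Condition on the values $(X_j)_{j\notin I}$, so that the $t_i$ become constants. Then $A_I$ is the intersection of the independent events $X_i+t_i\ge0$ for $i\in I$, and it has positive probability. Now condition on $A_I$ as well. The coordinates $X_i+t_i$ remain independent, and by (L) they have means $1+t_i^+$ and variances $1$. By (V), the conditional expectation of $|Z|^2$ is
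$$|M_I|^2+\sum_{i\in I}|a_i|^2,\qquad\text{where}\quad M_I=\sum_{i\in I}(1+t_i^+)\,a_i .$$
Therefore
$$\mathbb E\big[|Z|^2\mathbf 1_{A_I}\big]=\mathbb E\big[|M_I|^2\mathbf 1_{A_I}\big]+p_I\sum_{i\in I}|a_i|^2 .$$
Summing over $I$ and comparing with $\mathbb E|Z|^2=\sum_{i=1}^m|a_i|^2$, we get
$$\boxed{\ \sum_{I\in\mathcal T}p_I\sum_{j\notin I}|a_j|^2=\sum_{I\in\mathcal T}\mathbb E\big[|M_I|^2\mathbf 1_{A_I}\big]\ }\tag{4}$$
where all $p_I$ are positive and $\sum_Ip_I=1$.

### Step 3. The bound

By (2) and Cauchy–Schwarz,
$$R\,|M_I|\ \ge\ \langle M_I,v_I\rangle\ =\ d+\sum_{i\in I}t_i^+\ \ge\ d.\tag{5}$$
So the right side of (4) is at least $d^2/R^2$. The left side is at most $m-d$, because $|a_j|\le1$. Hence
$$R\ge\frac d{\sqrt{m-d}}.\tag{6}$$
For $m=2d$ this says $R\ge\sqrt d$.

### Step 4. Equality

Suppose that equality holds in (6), and let $I\in\mathcal T$. Then $|a_j|=1$ for $j\notin I$, and equality holds throughout (5) almost surely on $A_I$.

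The terms of (5) are continuous functions of $(X_j)_{j\notin I}$, and $A_I$ has positive conditional probability for every value of these variables. So equality holds in (5) for all values $X_j\ge0$. In particular, $t_i\le0$ always, and $M_I=\sum_{i\in I}a_i$ has norm $d/R$. In (3), letting one $X_j$ tend to infinity gives $c_{ij}\geq 0$, and setting all $X_j=0$ gives $\sum_j c_{ij}\le1$. Thus, for every $I\in\mathcal T$ and all $i\in I$, $j\notin I$,
$$|a_j|=1,\qquad c_{ij}\ge0,\qquad \sum_{l\notin I}c_{il}\le1,\qquad\Big|\sum_{l\in I}a_l\Big|^2=m-d.\tag{7}$$

Now let $m=2d$, and fix $I$. The nonnegative matrix $(c_{ij})$ is square, and its row sums are at most $1$. Its column sums are at least $1$, since
$$1=|a_j|\le\sum_{i\in I}c_{ij}|a_i|\le\sum_{i\in I}c_{ij}.$$
So all row and column sums equal $1$, and the triangle inequality just used is an equality. As the vectors $(a_i)_{i\in I}$ are linearly independent, each column has only one nonzero entry. Hence $(c_{ij})$ is a permutation matrix. This means that $a_1,\dots,a_{2d}$ are the vectors $\pm u_1,\dots,\pm u_d$ for some basis of unit vectors $u_1,\dots,u_d$.

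The facets of $K$ are then the simplices $\operatorname{conv}\{\varepsilon_1u_1,\dots,\varepsilon_du_d\}$ with $\varepsilon\in\{\pm1\}^d$. By the last relation in (7),
$$\Big|\sum_{i=1}^d\varepsilon_iu_i\Big|^2=d\qquad\text{for all }\varepsilon.$$
For $r\ne s$, multiply by $\varepsilon_r\varepsilon_s$ and average over $\varepsilon$ to get $\langle u_r,u_s\rangle=0$. Therefore $P=\{x:|\langle u_i,x\rangle|\le1\text{ for all }i\}$ is an orthogonal image of $[-1,1]^d$. ∎

This completes the proof of Theorem 1. The remaining sections prove the two additional results.

## 3. The vertex index: proof of Theorem 3

Triangulate the facets of $K=\operatorname{conv}\{b_1,\dots,b_m\}$ as in Step 1. The simplex indexed by $I$ lies in a supporting hyperplane $\{y:\langle y,w_I\rangle=1\}$, and $|w_I|\le1$ because $B\subset K$. Put
$$a_i=\frac{b_i}{\sqrt{|b_i|}},\qquad \sigma=\sum_{i=1}^m|b_i|,\qquad\sigma_I=\sum_{i\in I}|b_i| .$$
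The $a_i$ generate the same cones as the $b_i$. So (C) holds for them, and therefore so does (4).

Since $|a_j|^2=|b_j|$, the left side of (4) equals $\sigma-\sum_Ip_I\sigma_I$. For the right side, the convexity of $s\mapsto s^{-1/2}$ gives
$$|M_I|\ge\langle M_I,w_I\rangle\ge\sum_{i\in I}|b_i|^{-1/2}\ge d\Big(\frac{\sigma_I}d\Big)^{-1/2}.$$
Thus $|M_I|^2\ge d^3/\sigma_I$, and (4) yields
$$\sigma\ge\sum_{I\in\mathcal T}p_I\Big(\sigma_I+\frac{d^3}{\sigma_I}\Big)\ge2d^{3/2}.$$

Suppose that equality holds. Then $\sigma_I=d^{3/2}$ for every $I$, and by strict convexity the numbers $|b_i|$, $i\in I$, are equal. Every vertex occurs in some simplex, so $|b_i|=\sqrt d$ for all $i$, and hence $m=2d$. The set
$$\sqrt d\,K^\circ=\{x:\langle b_i/\sqrt d,\,x\rangle\le1\text{ for all }i\}$$
is then an intersection of $2d$ half-spaces containing $B$, and it lies in $\sqrt d\,B$. By Theorem 1 it is an orthogonal image of $[-1,1]^d$, so $K$ is the stated cross-polytope. Conversely, that cross-polytope contains $B$ and gives equality. ∎

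## 4. The equality case of Theorem 2

The bound in Theorem 2 is (6). A regular $n$-simplex of inradius $1$ has circumradius $n$. So the product described in the theorem has $k(d/k+1)=m$ facets and satisfies $R^2=k(d/k)^2=d^2/k$.

Conversely, suppose that $R=d/\sqrt k$, and use the notation of Section 2. Then (7) holds, and equality in (5) gives
$$\sum_{i\in I}a_i=\frac kd\,v_I\qquad(I\in\mathcal T).\tag{8}$$

*The vectors sum to zero.* By (7), the vector
$$S=\sum_{i=1}^ma_i=\sum_{i\in I}\Big(1-\sum_{j\notin I}c_{ij}\Big)a_i$$
lies in every cone $C_I$. Some $C_I$ also contains $-S$, so $S=0$. Hence all row sums of $(c_{ij})$ equal $1$.

*They split into $k$ groups.* For $j\notin I$ we have $\langle a_j,v_I\rangle=-\sum_ic_{ij}\le0$. So all facets of $K$ are simplices, and $\mathcal T$ consists of their index sets.

Fix $I\in\mathcal T$, and let $i\in I$. The neighbouring facet that omits $a_i$ has index set $I'=(I\setminus\{i\})\cup\{l\}$ for some $l\notin I$. In the basis indexed by $I$, every vector of $C_{I'}$ has nonpositive $i$th coordinate, since that coordinate of $a_l$ is $-c_{il}\le0$. For $j\notin I\cup\{l\}$, relation (7) applied to $I'$ gives $-a_j\in C_{I'}$. So $c_{ij}\le0$, and hence $c_{ij}=0$.

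Each row of $(c_{ij})$ therefore has exactly one nonzero entry, and this entry is $1$. It follows that the $k$ groups
$$G_j=\{j\}\cup\{i\in I:c_{ij}=1\},\qquad j\notin I,$$
partition $[m]$, and the vectors in each group sum to zero. Each group has at least two elements, since $a_j\ne0$.

*The groups are orthogonal regular simplices.* Let $J$ be any set containing exactly one index from each group. The vectors $a_i$, $i\notin J$, form a basis. The linear functional equal to $1$ on this basis is negative on every $a_j$ with $j\in J$. Hence $[m]\setminus J$ indexes a facet and belongs to $\mathcal T$. By (7) and $S=0$, all the $a_j$ are unit vectors, and
$$\Big|\sum_{j\in J}a_j\Big|^2=k\qquad\text{for every such }J .$$
Fix the elements of $J$ in two different groups and average over the choices in the other groups. This shows that vectors from different groups are orthogonal.

Finally, let $i\ne j$ belong to the same group $G$, and choose $J$ containing $j$. Take the inner product of (8), for $I=[m]\setminus J$, with $a_i$. Using $S=0$ and orthogonality, we obtain
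$$\frac kd=-\Big\langle a_i,\sum_{l\in J}a_l\Big\rangle=-\langle a_i,a_j\rangle .$$
Since $0=\langle a_j,\sum_{i\in G}a_i\rangle=1-(|G|-1)k/d$, we have $|G|-1=d/k$.

Thus the groups are the vertex sets of $k$ mutually orthogonal regular simplices of dimension $d/k$, each with centre $0$ and circumradius $1$. The polytope $P$ is the product of their polars, taken in their linear spans, as claimed. ∎
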